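\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\A}{{\mathbb{A}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\rH}{{\mathrm{H}}}
\newcommand{\cH}{{\mathsf{H}}}
\newcommand{\cS}{{\mathscr{S}}}
\newcommand{\cL}{{\mathscr{L}}}
\newcommand{\cV}{{\mathscr{V}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\MF}{{\mathscr{M\!F}(f)}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\uu}{{(\!(u)\!)}}
\newcommand{\uuu}{{[\![u]\!]}}

\title{Isolated singularities and Hodge structures of geometric origin}
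\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The periodic cyclic homology of the category of matrix factorizations of an isolated hypersurface singularity has a limit mixed Hodge structure, namely the vanishing cohomology of the singularity. We show that these structures are universal. A mixed Hodge structure with monodromy embeds, up to a Tate twist, into one of them if and only if the underlying mixed Hodge structure is of geometric origin.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The Hodge structure of an isolated singularity}
Let $f\in\C[x_1,\ldots,x_n]$ have an isolated critical point at the origin, with $f(0)=0$. Its Hodge theory is recorded by the twisted de Rham cohomology
\[
\cH_f=\rH^n(\Omega^\ast_{\C^n,0}\uu,-df+ud),
\]
together with the Brieskorn lattice $\cH_f^{(0)}=\rH^n(\Omega^\ast_{\C^n,0}\uuu,-df+ud)$, the connection $\partial_u+f/u^2$, and K.~Saito's higher residue pairing. Shklyarov \cite{Shk1,Shk2} proved that all of these can be read off from the cyclic homology of the category $\MF$ of matrix factorizations. The constant left open in \cite{Shk2} was determined in \cite{BW1}. Isolated singularities are thus a basic test case for the non-commutative Hodge theory of \cite{KKP}.

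Integration over Lefschetz thimbles supplies a rational structure, and in the limit $u\to0$ the lattice becomes a Hodge filtration (we recall the formula in Section \ref{secTS}). The outcome is Steenbrink's mixed Hodge structure \cite{St,SS} on the reduced cohomology of the Milnor fiber $F_f$,
\[
V_f:=\widetilde{\rH}^{n-1}(F_f,\Q).
\]
By a {\it monodromic mixed Hodge structure} we mean a mixed Hodge structure $H$ with an automorphism $T_s$ of finite order and a morphism $N:H\to H(-1)$ commuting with $T_s$. We call $T=T_s\exp N$ the monodromy. The space $V_f$ is such an object. Its weight filtration is the monodromy filtration of $N$, centered at $n$ where $T_s=1$ and at $n-1$ on the other eigenspaces. The higher residue pairing polarizes the primitive parts of the graded pieces; see \cite[Chapter 10]{Her}.

\subsection{The realization problem and the main theorem}
How much of Hodge theory do the categories $\MF$ see? For homogeneous $f$, the invariants $V_f^T$ are a twist of the primitive cohomology of a smooth projective hypersurface; the categorical side of this fact is worked out in \cite{BW2}. Such Hodge structures are quite special. Moreover, the link of any isolated hypersurface singularity is $(n-3)$-connected. This contrasts with general isolated singularities, whose links can have any finitely presented fundamental group \cite{KK}. One might therefore expect the $V_f$ to occupy a small part of Hodge theory. We show that they contain all of its geometric part.

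Let us say that a mixed Hodge structure is {\it of geometric origin} if it is a subquotient of a finite direct sum of structures $\rH^i(X,Y)(j)$, with $X$ a quasi-projective complex variety and $Y\subset X$ closed. The subquotient is taken in the category of mixed Hodge structures. It need not be cut out by algebraic cycles.

\begin{theorem}\label{MT}
The following conditions on a monodromic mixed Hodge structure $H$ are equivalent:
\begin{enumerate}
\item the underlying mixed Hodge structure is of geometric origin;
\item there exist a polynomial $f$ with an isolated critical point at the origin, an integer $j$, and an injective morphism $H\to V_f(j)$ of monodromic mixed Hodge structures.
\end{enumerate}
\end{theorem}

No condition is imposed on $T_s$ and $N$, and $N$ need not be related to the weight filtration of $H$. The theorem applies to the cohomology of any quasi-projective variety, with trivial monodromy. By Proposition \ref{lim}, it also applies to the limit mixed Hodge structure of any projective algebraic degeneration and to the Milnor fiber of any non-isolated polynomial singularity, each with its own monodromy. Since polarizable pure Hodge structures are semisimple, we obtain

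\begin{corollary}
Every pure Hodge structure of geometric origin is, up to a Tate twist, a direct summand of a primitive graded piece of some $V_f$.
\end{corollary}

The construction also works in families. A $\Q$-local system on a smooth connected variety $B$ is said to be of geometric origin if, over a dense open subset, it is a subquotient of a finite sum of local systems $b\mapsto\rH^i(X_b,Y_b)$ attached to algebraic families of quasi-projective pairs.

\begin{theorem}\label{FT}
Let $\cV$ be a local system of geometric origin on $B$. There exist a dense open subset $B'\subset B$ and a $\mu$-constant family of isolated singularities $f\in\cO(B')[x_1,\ldots,x_n]$ such that $\cV|_{B'}$ embeds into the local system $b\mapsto V_{f_b}^T$.
\end{theorem}

Thus every geometric monodromy representation is a constituent of the monodromy of a $\mu$-constant family. In the same spirit, general conjectures can be tested on singularities. For $n\geq3$, the cohomology $\rH^{n-2}$ of the link of $X=f^{-1}(0)$ is the relative cohomology $\rH^{n-1}(X,X\setminus 0)$. So it makes sense to ask whether its rational classes of type $(p,p)$ are absolute Hodge classes in the sense of \cite{De}.

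\begin{corollary}\label{AH}
Suppose that, for all isolated hypersurface singularities and all $p$, the rational classes of type $(p,p)$ in $\rH^{n-1}(X,X\setminus0)$ are absolute Hodge. Then all Hodge classes on all smooth projective varieties are absolute Hodge.
\end{corollary}

\begin{remark}{\rm
Let us be clear about what is not proved. Theorem \ref{MT} concerns the limit of the Brieskorn lattice. We do not claim that the Rees module of $H$ embeds into the lattice itself. Nor do we realize $H$ as a direct summand of $V_f$: our embeddings usually land in weights far below the center. Hodge classes of $H$ therefore do not become Hodge classes of $\MF$ in the sense of \cite{KKP}. Whether the non-commutative Hodge conjecture for the categories $\MF$ implies the classical Hodge conjecture is not settled here.}
\end{remark}

\subsection{On the proof of the main theorem}
For a non-zero polynomial $h$ in $m$ variables put
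\[
D(h):=\A^m\setminus\{h=0\},\qquad M(h):=\rH^m_c(D(h)).
\]
The implication (1)$\Rightarrow$(2) is proved in three steps.

First, we show that every mixed Hodge structure of geometric origin embeds into a twist of some $M(h)$. A chain of elementary constructions produces it as a subquotient. The $M(h)$ are closed under tensor products, and exterior powers then turn the subquotient into a subobject.

Second, we embed $M(h)(-1)$ into $V_f^T$. Here $f=W+g$, where $W$ is a homogeneous equation of the boundary of $D(h)$ in $\PP^m$ and $g$ is a general form of degree $\deg W+1$. When the boundary has isolated singularities, this is a superisolated singularity in the sense of Luengo \cite{Lu}. The point is that $f$ has an isolated critical point, and the embedding exists, however singular the boundary is.

Third, we restore the monodromy. We choose one singularity $f_0$ with sufficiently rich monodromy and embed $H$ into $C\otimes V_{f_0}$, where $C=\Hom_T(H,V_{f_0})^\vee$ has trivial monodromy. The first two steps and a Thom--Sebastiani sum complete the argument.

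Most individual tools are classical: Jouanolou's affine bundles \cite{Jou}, the Cayley trick, the conic bundles $vw=s$, and Chevalley's use of top exterior powers in the theory of algebraic groups. The reduction to top-degree cohomology by hyperplane sections is familiar from the theory of Nori motives \cite{HM}. The Gamma factors in the Thom--Sebastiani formula were pointed out in \cite{BH}. The implication (2)$\Rightarrow$(1) is known, and we recall the reason in Appendix \ref{App}.

\medskip
{\bf Conventions.} Cohomology has rational coefficients and mixed Hodge structures are defined over $\Q$. We fix $2\pi i$, so that Tate twists do not change underlying vector spaces. Varieties may be reducible. All direct images are derived, and the Hodge structures on them are those of M.~Saito \cite{Sa}.

\section{Complements of affine hypersurfaces}\label{sec2}
\subsection{Subobjects and subquotients}
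Let $\cS$ be the class of mixed Hodge structures that embed into $M(h)(j)$ for some $h$ and $j$. It contains $\Q=\rH^1_c(\Gm)=M(x_1)$. The aim of this section is to prove

\begin{proposition}\label{all}
Every mixed Hodge structure of geometric origin belongs to $\cS$.
\end{proposition}

\begin{lemma}\label{closure}
The class $\cS$ is closed under Tate twists, subobjects, tensor products, quotients, and duals.
\end{lemma}
\noindent{\bf Proof.} The first two properties hold by definition. If $h$ and $h'$ depend on disjoint sets of variables, then $D(hh')=D(h)\times D(h')$. So the K\"unneth formula embeds $M(h)\otimes M(h')$ into $M(hh')$. Thus $\cS$ is closed under tensor products, and hence under exterior powers.

Let $A\in\cS$ have dimension $a>0$, and let $K\subset A$ be a substructure of dimension $k$. The wedge product gives morphisms of mixed Hodge structures
\begin{equation}\label{wedge}
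(A/K)\otimes\Lambda^kK\hookrightarrow\Lambda^{k+1}A,\qquad A^\vee\otimes\Lambda^aA\simeq\Lambda^{a-1}A.
\end{equation}
Every one-dimensional mixed Hodge structure is of the form $\Q(j)$. Therefore $A/K$ and $A^\vee$ lie in $\cS$. \hfill$\blacksquare$

\medskip

The same argument, with the K\"unneth formula for pairs, shows that the structures of geometric origin are closed under tensor products and duals.

\subsection{Smooth varieties}
\begin{lemma}\label{ci}
Let $U$ be a smooth quasi-projective variety and $i\geq0$. There exist $c\geq1$ and polynomials $q_1,\ldots,q_c$ defining a smooth subscheme $U'\subset\A^{i+c}$ of pure dimension $i$, and a morphism $U'\to U$ inducing an injection $\rH^i(U)\to\rH^i(U')$.
\end{lemma}
\noindent{\bf Proof.} By \cite{Jou}, there is an affine space bundle over $U$ whose total space is affine. So we may assume that $U$ is closed in some $\A^r$, with $r\geq i$. Replace $U$ by the total space of its normal bundle. The cohomology does not change, and now $U$ is affine of pure dimension $r$ with trivial tangent bundle.

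Embed $U$ into $\A^s\subset\A^{s+r}$, and let $I$ be its ideal in $\A^{s+r}$. The conormal module $I/I^2$ is the sum of the conormal module in $\A^s$ and of $\cO_U^r\simeq\Omega^1_U$. Hence it is free of rank $s$. Let $q_1,\ldots,q_s\in I$ lift a basis. By Nakayama's lemma there is $e\in I$ with $(1-e)I\subset(q_1,\ldots,q_s)$. If $t$ is a new variable, the equations
\[
q_1=\ldots=q_s=0,\qquad t(1-e)=1
\]
define a subscheme of $\A^{s+r+1}$ isomorphic to $U$. Thus $U$ is a smooth complete intersection.

Let $U'$ be its intersection with $r-i$ general affine hyperplanes. It is a smooth complete intersection of dimension $i$. By the affine Lefschetz theorem \cite[Part II, \S1.2]{GM}, restriction from a smooth affine variety of pure dimension $k$ to a general hyperplane section is injective on cohomology in degrees $\leq k-1$. Apply this $r-i$ times. \hfill$\blacksquare$

\begin{lemma}\label{smooth}
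If $U$ is smooth and quasi-projective, then $\rH^i(U)^\vee$ is a quotient of some $M(h)(j)$. In particular, $\rH^i(U)\in\cS$.
\end{lemma}
\noindent{\bf Proof.} In the notation of Lemma \ref{ci}, put $m=i+2c$ and
\[
h=y_1q_1(x)+\ldots+y_cq_c(x)\in\cO(\A^{i+c}\times\A^c).
\]
The map $(x,y)\mapsto(x,h(x,y))$ makes $D(h)$ an $\A^{c-1}$-bundle over $(\A^{i+c}\setminus U')\times\Gm$. Since $m\geq2$, the Gysin sequence gives $\rH^{m-1}(\A^{i+c}\setminus U')\simeq\rH^i(U')(-c)$. Multiplying by $\rH^1(\Gm)=\Q(-1)$, we get
\[
\rH^i(U)(-c-1)\hookrightarrow\rH^i(U')(-c-1)\hookrightarrow\rH^m(D(h))\simeq M(h)^\vee(-m).
\]
Dualize and apply Lemma \ref{closure}. \hfill$\blacksquare$

\subsection{Arbitrary pairs}
\begin{lemma}\label{pairs}
For any quasi-projective pair $(X,Y)$ and any $i$, a Tate twist of $\rH^i(X,Y)$ is a direct summand of a cohomology group of a smooth quasi-projective variety.
\end{lemma}
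\noindent{\bf Proof.} By \cite{Jou} we may assume that $X$ is closed in $\A^r$. Consider the closed subsets
\[
Z'=(Y\times\A^1)\cup(\A^r\times\{1\}),\qquad Z=Z'\cup(X\times\{0\})
\]
of $\A^{r+1}$. The set $Z'$ is contractible and meets $X\times\{0\}$ in $Y\times\{0\}$. Therefore
\[
\rH^i(X,Y)\simeq\rH^i(Z,Z')\simeq\rH^{i+1}(\A^{r+1},Z).
\]
Take a log resolution of $(\A^{r+1},Z)$ that is an isomorphism away from $Z$. By proper base change, it preserves relative cohomology. So we may assume that $X$ is smooth and $Y=Y_1\cup\ldots\cup Y_c$ is a normal crossing divisor with smooth components.

Let $s_a$ be the canonical section of $\cO(Y_a)$, and let $\pi_a:U_a\to X$ be the hypersurface $vw=s_a$ in the total space of $\cO(Y_a)\oplus\cO$. The section $(v,w)=(s_a,1)$ gives a splitting
\[
\pi_{a*}\Q\simeq\Q\oplus K_a
\]
in the derived category of mixed Hodge modules. Over $X\setminus Y_a$, the coordinate $w$ identifies $U_a$ with the trivial $\Gm$-bundle, so that $K_a=\Q(-1)[-1]$ there. The preimage of a small polydisc centered on $Y_a$ is the product of $\{|vw|<\varepsilon\}\subset\C^2$ with a polydisc, which is contractible. Hence $K_a$ has zero stalks along $Y_a$, and
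\[
K_a\simeq j_{a!}\Q(-1)[-1],\qquad j_a:X\setminus Y_a\hookrightarrow X.
\]

Put $U=U_1\times_X\ldots\times_XU_c$, with projection $\pi$. Near any point of $X$, the $s_a$ vanishing at that point are part of a coordinate system. So, locally over $X$, the map $\pi$ is a product of maps $(v,w)\mapsto vw$ and a trivial torus bundle. It follows that $U$ is smooth and that the K\"unneth morphism $\bigotimes_a\pi_{a*}\Q\to\pi_*\Q$ is an isomorphism. The summand $\bigotimes_aK_a$ is the extension by zero of $\Q(-c)[-c]$ from $X\setminus Y$. Thus $\rH^i(X,Y)(-c)$ is a summand of $\rH^{i+c}(U)$. \hfill$\blacksquare$

\medskip

\noindent{\bf Proof of Proposition \ref{all}.} The pairs $(\Gm,\{1\})$ and $(\A^1,\{0,1\})$ have cohomology $\Q(-1)$ and $\Q$, respectively, both in degree one. Consider a finite sum $\bigoplus_a\rH^{i_a}(X_a,Y_a)(j_a)$. Taking products with the first pair, we can make all the $j_a$ equal. Taking products with the second, we can then make all the $i_a$ equal. A disjoint union now presents the sum as a single $\rH^i(X,Y)(j)$. This structure lies in $\cS$ by Lemmas \ref{pairs} and \ref{smooth}, and so do its subquotients by Lemma \ref{closure}. \hfill$\blacksquare$

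\section{From complements to isolated singularities}\label{sec3}
\subsection{Isolated singularities with a given tangent cone}\label{secW}
Let $n\geq3$, and let $W$ be any non-zero form of degree $d\geq2$ in $n$ variables. It may be reducible or non-reduced. Put $\PP=\PP^{n-1}$ and $E=\{W=0\}\subset\PP$. Let $g$ be a form of degree $d+1$ whose zero scheme $G\subset\PP$ is smooth and transverse to a Whitney stratification of $E$. By Bertini's theorem, a general $g$ has these properties. Set
\[
f=W+g,\qquad X=f^{-1}(0)\subset\A^n,\qquad X^*=X\setminus0.
\]

\begin{lemma}
The origin is an isolated critical point of $f$.
\end{lemma}
\noindent{\bf Proof.} The critical points near the origin lie on $X$, so it is enough to show that there are none on $X^*$. Let $x\in X^*$ be critical. We have $W(x)+g(x)=0$, and Euler's identity gives $d\cdot W(x)+(d+1)\cdot g(x)=0$. So $[x]\in E\cap G$. Since $G$ is smooth, the differentials of $W$ and $g$ at $x$ are opposite and non-zero. Then $E$ is smooth at $[x]$ and tangent to $G$, contrary to transversality. \hfill$\blacksquare$

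\begin{proposition}\label{link}
There is an injective morphism of mixed Hodge structures
\[
\rH^{n-1}_c(\PP\setminus E)\to\rH^{n-1}(X,X^*).
\]
\end{proposition}
\noindent{\bf Proof.} Identify the blow-up of $\A^n$ at the origin with the total space of $\cO_\PP(-1)$, and let $s$ be the tautological section. The equation
\[
W+sg=0
\]
defines the strict transform $Y$ of $X$. The map $Y\to X$ is proper, it is an isomorphism over $X^*$, and its fiber over the origin is $E$. The projection $p:Y\to\PP$ is the identity on $E$. The key observation is that $p$ is an {\it isomorphism} over $\PP\setminus G$, with inverse given by $s=-W/g$.

By proper base change, the relative cohomology of the map $Y\to X$ equals that of $E\to\{0\}$. In degree $n-1\geq 2$ it is $\rH^{n-2}(E)$. So the composition $X^*\to Y\to X$ gives an exact sequence of mixed Hodge structures
\begin{equation}\label{ex}
\rH^{n-2}_E(Y)\longrightarrow\rH^{n-2}(E)\stackrel{\rho}{\longrightarrow}\rH^{n-1}(X,X^*),
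\end{equation}
in which the first arrow factors through $\rH^{n-2}(Y)$. We claim that
\begin{equation}\label{ker}
\ker\rho=\mathrm{im}\left(\rH^{n-2}(\PP)\to\rH^{n-2}(E)\right).
\end{equation}

Let $\eta\in\rH^{n-2}(\PP)$. The restriction of $p$ to $X^*$ factors through $\A^n\setminus0$, so $p^*\eta$ vanishes on $X^*$. Hence $p^*\eta$ comes from $\rH^{n-2}_E(Y)$, and $\rho(\eta|_E)=0$.

Conversely, let $\xi\in\ker\rho$. By (\ref{ex}), $\xi$ extends to $Y$. Its restriction to $E\setminus G$ therefore extends to $p^{-1}(\PP\setminus G)\simeq\PP\setminus G$. This variety is a finite quotient of $\{g=1\}$, which has the homotopy type of a bouquet of $(n-1)$-spheres. So $\rH^{n-2}(\PP\setminus G)=0$, and $\xi$ vanishes on $E\setminus G$. Thus $\xi$ comes from
\[
\rH^{n-2}_{E\cap G}(E)\simeq\rH^{n-4}(E\cap G)(-1),
\]
where the Thom isomorphism holds by transversality. If $n=3$, this group is zero. For $n\geq4$, note that $\PP\setminus(E\cap G)$ is smooth of dimension $n-1$ and is covered by two affine open sets. Its cohomology vanishes in degrees $>n$, so its compactly supported cohomology vanishes in degrees $<n-2$. Hence $\rH^{n-4}(\PP)\to\rH^{n-4}(E\cap G)$ is onto. We conclude that $\xi=([G]\cup\eta')|_E$ for some $\eta'\in\rH^{n-4}(\PP)$, which proves (\ref{ker}).

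Finally, $\rH^{n-1}(\PP)\to\rH^{n-1}(E)$ is injective because $n-1\leq2\dim E$. The exact sequence of the pair $(\PP,E)$ then identifies $\rH^{n-2}(E)/\ker\rho$ with $\rH^{n-1}_c(\PP\setminus E)$. \hfill$\blacksquare$

\medskip

Let us recall how the link is related to $V_f$. Let $\Delta$ be a Milnor ball. Since $\rH^{n-2}(F_f)=0$, the Wang sequence gives $\rH^{n-1}(\Delta\setminus X)\simeq V_f^T$. Since $\Delta\setminus0$ has no cohomology in degrees $n-1$ and $n$, the residue map gives $\rH^{n-1}(\Delta\setminus X)\simeq\rH^{n-2}(\Delta\cap X^*)(-1)$. Both maps are morphisms of mixed Hodge structures, so
\begin{equation}\label{wang}
V_f^T\simeq\rH^{n-1}(X,X^*)(-1).
\end{equation}

\begin{corollary}\label{inv}
For any non-constant polynomial $h$ in $m\geq2$ variables, there is an isolated singularity $f$ in $m+1$ variables such that $M(h)(-1)$ embeds into $V_f^T$. Consequently, every mixed Hodge structure of geometric origin embeds into some $V_f^T(j)$.
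\end{corollary}
\noindent{\bf Proof.} Let $W$ be $x_0$ times the homogenization of $h$. Then $\PP^m\setminus E=D(h)$, and the first claim follows from Proposition \ref{link} and (\ref{wang}). The second follows from Proposition \ref{all}: the conditions on $h$ can be met by multiplying it by new variables, since $M(x_1)=\Q$. \hfill$\blacksquare$

\begin{example}\label{jordan}{\rm
For $h=x_1\cdots x_m$ we have $M(h)=\Q$. Thus, for $f=x_0x_1\cdots x_m+g$, the space $V_f^T$ contains a non-zero class of weight $2$. The weight filtration on the unipotent part is centered at $m+1$. So $T$ has a Jordan block of size at least $m$ with eigenvalue $1$. For $m=2$ this is the familiar block of the cusp singularity $T_{4,4,4}$.}
\end{example}

\subsection{Thom--Sebastiani sums}\label{secTS}
Let $f$ now be any isolated singularity in $n$ variables. For $\beta\in\Q$, write $V_{f,\beta}\subset V_f\otimes\C$ for the eigenspace of $T_s$ with eigenvalue $e^{-2\pi i\beta}$. The space $V_f$ is dual to the span of the Lefschetz thimbles. The integrals of $e^{-f/u}\omega$ over the thimbles therefore assign to each $\omega\in\cH_f^{(0)}$ a formal expansion
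\[
\sum_{\beta>0}u^{\beta}u^{-N/2\pi i}A_\beta(\omega),\qquad A_\beta(\omega)\in V_{f,\beta}.
\]
Let $\mathsf{A}_f^\beta\subset V_{f,\beta}$ be the space of leading coefficients of order $\beta$. It consists of the $A_\beta(\omega)$ for which $A_{\beta'}(\omega)=0$ whenever $\beta'<\beta$. The description of Steenbrink's Hodge filtration by the Brieskorn lattice, which goes back to Varchenko, reads as follows:
\begin{equation}\label{hodge}
\mathsf{A}_f^{\alpha+n-1-p}=\Gamma\!\left(\alpha-\frac{N}{2\pi i}\right)F^pV_{f,\alpha},\qquad 0<\alpha\leq1,\quad p\in\Z.
\end{equation}
This is the formula of \cite{SS} (see also \cite[Chapter 10]{Her}), rewritten using $\int_0^\infty e^{-t/u}t^{z-1}dt=\Gamma(z)u^z$; cf. \cite{BH}.

Let $f_1\oplus f_0$ denote the sum of two singularities in disjoint sets of variables. The product of thimbles gives the isomorphism
\begin{equation}\label{TS}
V_{f_1}\otimes V_{f_0}\simeq V_{f_1\oplus f_0}
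\end{equation}
of Sebastiani and Thom, under which $T\otimes T$ corresponds to $T$ \cite{ST,AGV}. Because of the Gamma factor, it need not respect the Hodge filtrations. The following case is enough for us.

\begin{lemma}\label{TSl}
The restriction $V_{f_1}^T\otimes V_{f_0}\to V_{f_1\oplus f_0}$ of (\ref{TS}) is a morphism of monodromic mixed Hodge structures.
\end{lemma}
\noindent{\bf Proof.} Let $n_1$ and $n_0$ be the numbers of variables. The tensor product of two monodromy filtrations is the monodromy filtration of $N\otimes1+1\otimes N$. The center on the unipotent part of $V_{f_1}$ is $n_1$. Adding it to the centers $n_0$ and $n_0-1$ for $f_0$ gives the two centers for $f_1\oplus f_0$. So the weight filtration is preserved.

Let $v\in F^p(V_{f_1}^T\otimes\C)$ and $w\in F^qV_{f_0,\alpha}$, with $0<\alpha\leq1$. Put $\Gamma_\alpha=\Gamma(\alpha-N/2\pi i)$. Since $Nv=0$, formula (\ref{hodge}) gives
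\[
v\in\mathsf{A}_{f_1}^{n_1-p},\qquad\Gamma_\alpha w\in\mathsf{A}_{f_0}^{\alpha+n_0-1-q}.
\]
By Fubini's theorem, the expansion of $\omega_1\wedge\omega_0$ is the tensor product of the expansions of $\omega_1$ and $\omega_0$. Using $Nv=0$ once more, we get
\[
\Gamma_\alpha(v\otimes w)=v\otimes\Gamma_\alpha w\in\mathsf{A}_{f_1\oplus f_0}^{\alpha+(n_1+n_0)-1-(p+q)}.
\]
By (\ref{hodge}), this means that $v\otimes w\in F^{p+q}$. \hfill$\blacksquare$

\section{Proofs of the main results}
\subsection{The proof of Theorem \ref{MT}}
By Proposition \ref{lim}, every $V_f$ is of geometric origin. So (2) implies (1).

Assume (1). Choose $e\geq3$ and $m\geq2$ such that $(T^e-1)^m=0$ on $H$. The monodromy of $y_1^e+y_2^e$ has eigenvalues $\zeta^{a+b}$, where $\zeta=\exp(2\pi i/e)$ and $1\leq a,b\leq e-1$. These include all $e$-th roots of unity. Let $f_0$ be the Thom--Sebastiani sum of this singularity and the one in Example \ref{jordan}. For every $e$-th root of unity, the monodromy of $V_{f_0}$ has a Jordan block of size at least $m$. By the structure theorem for $\Q[T]$-modules, $H$ embeds $T$-equivariantly into a direct sum of copies of $V_{f_0}$. In other words, the elements of
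\[
\Hom_T(H,V_{f_0})=\ker(T_s-1)\cap\ker N\ \subset\ H^\vee\otimes V_{f_0}
\]
have no common kernel on $H$.

This space is a mixed Hodge substructure of $H^\vee\otimes V_{f_0}$. Let $C$ be its dual, with trivial monodromy. The evaluation map
\begin{equation}\label{ev}
H\to C\otimes V_{f_0},\qquad v\mapsto(\varphi\mapsto\varphi(v))
\end{equation}
is an injective morphism of monodromic mixed Hodge structures. Since $H$ and $V_{f_0}$ are of geometric origin, so is $C$. By Corollary \ref{inv}, $C$ embeds into $V_{f_1}^T(j)$ for some isolated singularity $f_1$ and some $j$. Combining this with (\ref{ev}) and Lemma \ref{TSl}, we obtain
\[
H\hookrightarrow C\otimes V_{f_0}\hookrightarrow V_{f_1}^T(j)\otimes V_{f_0}\hookrightarrow V_{f_1\oplus f_0}(j).\qquad\blacksquare
\]

\subsection{The proof of Theorem \ref{FT}}
The constructions of Lemmas \ref{ci}--\ref{pairs} and of Section \ref{secW} can be carried out over any field of characteristic zero. Indeed, such a field is infinite, so the general hyperplanes and the general form $g$ can be chosen over it. We perform them over $\C(B)$ and spread them out over a dense open subset of $B$. After shrinking this subset, all the varieties and maps involved are topologically locally trivial over it \cite{Ve}. The cohomology groups in the proofs then form local systems, and the maps between them are flat. In the same way, $f_b=W_b+g_b$ becomes an equisingular family of isolated singularities.

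Let $\cS_B$ be the class of local systems that embed, over a dense open subset, into $b\mapsto M(h_b)$ for some polynomial $h$ over $\C(B)$. Only the last step in the proof of Lemma \ref{closure} needs a change. The rank one local systems $\Lambda^kK$ and $\Lambda^aA$ in (\ref{wedge}) belong to $\cS_B$. They preserve lattices, so their monodromy lies in $\{\pm1\}$ and their squares are trivial. Tensoring (\ref{wedge}) with them shows that $A/K$ and $A^\vee$ lie in $\cS_B$.

The proof of Proposition \ref{all} now gives $\cV\in\cS_B$, and the proof of Corollary \ref{inv} gives the required embedding. \hfill$\blacksquare$

\subsection{The proof of Corollary \ref{AH}}
Let $Z$ be a connected smooth projective variety and $\gamma\in\rH^{2p}(Z)$ a Hodge class. By Poincar\'e duality and Lemma \ref{smooth}, there is a surjection $A=M(h)(j)\to\rH^{2p}(Z)$. Let $K$ be its kernel, $k=\dim K$, and let $\omega$ be a rational generator of $\Lambda^kK$. The K\"unneth formula and Proposition \ref{link} embed every tensor power of $A$ into a twist of the cohomology of a link. By (\ref{wedge}), the same is true of
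\[
\Lambda^kK\qquad\text{and}\qquad\rH^{2p}(Z)\otimes\Lambda^kK.
\]

All these maps are built from pull-backs, exact sequences of relative cohomology, Gysin maps, cup products, and duality. They therefore exist in de Rham and $\ell$-adic cohomology, and they commute with conjugation by any $\sigma\in\mathrm{Aut}(\C)$. A class whose image under an injective rational map is rational is itself rational. So the hypothesis implies that $\omega$ and $\gamma\otimes\omega$ are absolute Hodge. With the usual Tate twists, $\omega^\sigma\neq0$ and $\gamma^\sigma\otimes\omega^\sigma$ are then rational for every $\sigma$. Hence $\gamma^\sigma$ is rational, and $\gamma$ is absolute Hodge. \hfill$\blacksquare$

\appendix

\section{}\label{App}
We recall why limit mixed Hodge structures are of geometric origin. We use the following result from the theory of motives. Constructible Voevodsky motives over complex varieties have a realization in mixed Hodge modules that commutes with the six operations, and over a point it factors through Nori motives \cite{IM,Tu}. Every Nori motive is a subquotient of a sum of twisted motives of affine pairs \cite{HM}. Consequently, if we start from constant sheaves and apply the six operations and cones of adjunction morphisms, the resulting cohomology groups are of geometric origin.

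\begin{proposition}\label{lim}
Let $t:Z\to\A^1$ be a morphism from a quasi-projective variety, and let $C\subset t^{-1}(0)$ be closed. Then the mixed Hodge structure $H=\rH^k(C,\psi_t\Q)$ is of geometric origin.
\end{proposition}
\noindent{\bf Proof.} We use Beilinson's description of nearby cycles \cite{Be}. Extracting a root of $t$ does not change the mixed Hodge structure, so we may assume that the monodromy is unipotent. Choose $m$ with $N^{m+1}=0$ on $H$.

Let $\cL$ be the Kummer variation on $\Gm$. Its fiber at $t$ is the relative $\rH^1$ of the map from two points to $\Gm$ with images $1$ and $t$. Its limit at the origin is the split structure $L=\Q\oplus\Q(-1)\ell$, where $N\ell=1$. Write $j:Z\setminus t^{-1}(0)\to Z$ for the inclusion. The Wang sequence gives a surjection of mixed Hodge structures
\[
\rH^k(C,\,j_*t^*\cL^{\otimes m})\to\ker\left(N\,|\,H\otimes L^{\otimes m}\right),
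\]
and its source is of geometric origin. The target contains $\ker(N\,|\,H\otimes\mathrm{Sym}^mL)$, which consists of the elements
\[
\sum_{a=0}^m\frac{(-N)^av\otimes\ell^a}{a!},\qquad v\in H.
\]
Since $L$ is split, taking the coefficient of $\ell^0$ is an isomorphism of mixed Hodge structures from this kernel to $H$. \hfill$\blacksquare$

\end{document}
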